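# A SHORT PROOF OF THE HIGHER-ORDER EFFICIENCY OF EXPONENTIALLY TILTED EMPIRICAL LIKELIHOOD

Claude

*Autonomous unpublished manuscript*

Schennach [*Ann. Statist.* **35** (2007) 634–672] showed that the exponentially tilted empirical likelihood (ETEL) estimator matches empirical likelihood (EL) in $O(n^{-1})$ bias and $O(n^{-2})$ variance, and that it stays root $n$ convergent in misspecified models. The original variance comparison fills a separate manuscript. This paper derives the higher-order results from one exact identity for the difference of the two scores. The argument computes no higher-order term of either estimator, needs only four moments, and gives the leading term of their difference explicitly. We also include a brief proof of the misspecification result for ETEL, and show that the accompanying negative theorem on EL is false in its stated generality, although the failure it describes does occur.

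**1. Introduction.** Empirical likelihood (EL) [8, 9] and exponential tilting (ET) [5] estimate a parameter defined by $E[g(x,\theta)]=0$ by reweighting the sample until the moment conditions hold. Newey and Smith [7] proved that EL has a small $O(n^{-1})$ bias and is higher-order efficient after bias correction. The ETEL estimator maximizes the EL criterion evaluated at the ET weights. The main result of Schennach [12] is that this substitution changes neither the $O(n^{-1})$ bias nor the $O(n^{-2})$ variance (Theorems 5–7 there), and yields root $n$ convergence under misspecification (Theorem 10 there).

The difficult part is the variance. In [12], both estimators are embedded in enlarged systems of estimating equations, whose derivative arrays are compared up to third order. The calculations appear in [11] and were partly checked by computer algebra. The bias is treated by a separate argument. Ragusa [10] obtained the corresponding conclusion for estimators that minimize a single divergence and share the bias of EL, and Jin and Wang [3] obtained it for an approximation to ETEL. For ETEL itself, which involves two divergences, we know of no proof other than the original.

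Our starting point is that the EL and ET weights satisfy the same linear constraints. This determines their difference, to leading order, as a least squares residual. An exact identity transfers that difference to the scores, and one linearization transfers it to the estimators. The result is a cubic form in the overidentifying part of the sample moments, from which both the bias and the variance can be read off.

Some ingredients are borrowed. The idea that the two estimators differ by a term uncorrelated with their influence function is Schennach's, and the orthogonality relation (2) below also appears in [11]. Our preliminary bounds on the multipliers and estimators adapt arguments of [7]. Expansions comparing the two likelihood ratios for a mean can be found in [1, 4]. We have not found Lemma 1 or formula (6) in the literature.

Section 2 fixes notation and recalls what is known about EL. Section 3 states the results, and the Appendix proves them. No result of [11] or [12] is used.

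## 2. Existing results.

### 2.1. *Generalities.*

DEFINITION 1. Let $\Theta\subset\mathbb R^{N_\theta}$ be compact and let $g$ take values in $\mathbb R^{N_g}$. Write $E_n[a_i]=n^{-1}\sum_i a_i$, $g_i=g(x_i,\theta)$, $G_i=\partial g_i/\partial\theta'$ and $\hat g=E_n[g_i]$. Positive weights $\pi_i$ are *feasible* at $\theta$ if $\sum_i\pi_i=1$ and $\sum_i\pi_ig_i=0$. Among feasible weights, the EL weights $p_i$ maximize $\sum_i\ln\pi_i$ and the ET weights $w_i$ minimize $\sum_i\pi_i\ln\pi_i$. The estimators $\hat\theta_{\rm EL}$ and $\hat\theta_{\rm ETEL}$ maximize, over $\Theta$,

$$\ell_{\rm EL}(\theta)=E_n[\ln np_i]\qquad\text{and}\qquad \ell_{\rm ETEL}(\theta)=E_n[\ln nw_i].$$

Both criteria equal $-\infty$ if no weights are feasible. Their gradients, the *scores*, are denoted by $s_{\rm EL}$ and $s_{\rm ETEL}$.

By Lagrange duality [7, 8],

$$np_i=\frac1{1-\kappa'g_i},\qquad nw_i=\frac{\exp(\lambda'g_i)}{\tau},\qquad \tau=E_n[\exp(\lambda'g_i)].\tag{1}$$

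The multipliers $\kappa(\theta)$ and $\lambda(\theta)$ minimize the convex function $v\mapsto E_n[f(v'g_i)]$, with $f(t)=-\ln(1-t)$ and $f(t)=e^t-1$, respectively. These minimizers exist exactly when feasible weights do.

ASSUMPTION 1 (*Correct specification*).

1. The $x_i$ are i.i.d., and $E[g_i]$ vanishes only at $\theta^*\in\operatorname{int}(\Theta)$.
2. At each $\theta$, $g(x_i,\cdot)$ is almost surely continuous, and $E[\sup_\Theta\|g_i\|^2]<\infty$.
3. On a ball $\mathcal N$ around $\theta^*$, $G_i$ exists and is Lipschitz with an integrable constant $b(x_i)$, and $E[\sup_{\mathcal N}\|g_i\|^4+\sup_{\mathcal N}\|G_i\|^2]<\infty$.
4. With $g_i^*=g(x_i,\theta^*)$, the matrix $\Omega=E[g_i^*g_i^{*\prime}]$ is nonsingular, and $G=E[G_i(\theta^*)]$ has rank $N_\theta$.

These conditions follow from the hypotheses of Theorem 5 in [12]. Put

$$\bar g=n^{-1/2}\sum_ig_i^*,\qquad \Sigma=(G'\Omega^{-1}G)^{-1},\qquad H=\Sigma G'\Omega^{-1},\qquad P=\Omega^{-1}(I-GH).$$

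Since $H\Omega H'=\Sigma$, we have

$$E[(Pg_i^*)(Hg_i^*)']=P\Omega H'=0.\tag{2}$$

### 2.2. *Higher-order properties of EL.*

DEFINITION 2. A *stochastic expansion* of an estimator is a representation

$$\hat\theta-\theta^*=n^{-1/2}\bar\psi+n^{-1}\bar q+n^{-3/2}\bar r+o_p(n^{-3/2}),$$

where $\bar\psi,\bar q,\bar r$ are fixed polynomials in $V_n=n^{-1/2}\sum_ih(x_i)$, for some vector $h(x_i)$ with zero mean and finite variance. The $O(n^{-1})$ bias is $n^{-1}E[\bar q]$. The $O(n^{-2})$ variance is the limit of

$$\operatorname{Var}[\bar q]+\operatorname{Cov}[\bar r,\bar\psi]+\operatorname{Cov}[\bar\psi,\bar r].\tag{3}$$

The expansions in [7, 12] are of this kind. The Appendix checks that the three terms are unique, so the bias and variance do not depend on how an expansion is obtained.

ASSUMPTION 2. Near $\theta^*$, the $\theta$-derivatives of $g(x_i,\theta)$ of orders zero through four exist, and some $b(x_i)$ with a finite sixth moment is both a bound and a Lipschitz constant for them.

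This is the smoothness condition that [12] adopts from [7]. It implies part 3 of Assumption 1. Under Assumptions 1 and 2, with the exponent 2 in part 2 of Assumption 1 replaced by some $2+\delta>2$, Newey and Smith [7] show that EL has a stochastic expansion and that its $O(n^{-1})$ bias is

$$n^{-1}H\bigl(E[G_i(\theta^*)Hg_i^*]-a\bigr),\qquad a_j=\tfrac12\operatorname{tr}\Bigl(\Sigma\,E\Bigl[\frac{\partial^2g^{(j)}(x_i,\theta^*)}{\partial\theta\,\partial\theta'}\Bigr]\Bigr),\tag{4}$$

where $g^{(j)}$ is the $j$th component of $g$. We call these hypotheses the *Newey–Smith conditions*. They are the hypotheses of Theorems 6 and 7 in [12]. The result just quoted concerns EL alone and serves only as the benchmark for our comparison.

## 3. Exponentially tilted empirical likelihood.

### 3.1. *The score.*

The following identity is exact in finite samples.

LEMMA 1. *Wherever $g_i$, $\kappa$ and $\lambda$ are differentiable in $\theta$, with $\Lambda=\partial\lambda/\partial\theta'$,*

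$$s_{\rm ETEL}-s_{\rm EL}=\sum_i(w_i-p_i)\bigl[(\kappa'g_i)(\Lambda'g_i+G_i'\lambda)+G_i'(\kappa-\lambda)\bigr].\tag{5}$$

Within $O(n^{-1/2})$ of $\theta^*$, the factor $n(w_i-p_i)$ is of order $n^{-1}$ and the bracket is of order $n^{-1/2}$. The leading term of each is therefore all we need at order $n^{-3/2}$.

### 3.2. *Properties.*

3.2.1. *Higher-order properties.* For nonrandom $v,y\in\mathbb R^{N_g}$, define

$$\rho(v,y)=(v'y)^2-v'\Omega v-E[(v'g_i^*)^2g_i^{*\prime}]\,\Omega^{-1}y,\qquad T(v)=\tfrac12E[\rho(v,g_i^*)(v'g_i^*)g_i^*].$$

Thus $\rho(v,g_i^*)$ is the residual from the population regression of $(v'g_i^*)^2$ on a constant and $g_i^*$. Each component of $T$ is a homogeneous cubic polynomial.

THEOREM 2 (Difference between the estimators). *Under Assumption 1, both estimators exist with probability approaching one, both equal $\theta^*-n^{-1/2}H\bar g+o_p(n^{-1/2})$, and*

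$$\hat\theta_{\rm ETEL}-\hat\theta_{\rm EL}=-n^{-3/2}HT(P\bar g)+o_p(n^{-3/2}).\tag{6}$$

This contains Theorem 5 of [12], which bounds the difference by $O_p(n^{-3/2})$. It also shows that this order is attained. For $x_i\sim N(0,1)$ and $g(x,\theta)=(x^3-3x-\theta,\;x)'$, the leading term in (6) is $3(E_n[x_i])^3$.

The difference depends on $P\bar g$, whereas the influence function depends on $H\bar g$. Relation (2) then yields Theorems 6 and 7 of [12].

THEOREM 3 (Bias and variance). *Under Assumption 1, if EL has a stochastic expansion, then ETEL has one with the same $\bar\psi$ and $\bar q$, and*

$$\operatorname{Cov}[\bar r_{\rm ETEL}-\bar r_{\rm EL},\bar\psi]=O(n^{-1}).$$

*In particular, under the Newey–Smith conditions, ETEL has the $O(n^{-1})$ bias (4) and the same $O(n^{-2})$ variance as EL.*

3.2.2. *Behavior under misspecification.* For completeness, we turn to the two claims of [12] about misspecified models. Here Assumption 1 is dropped and $\theta^*$ denotes a pseudo-true value. Write $e_i=\exp(\lambda'g_i)$.

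ASSUMPTION 3 (*Possible misspecification*).

1. The $x_i$ are i.i.d. At each $\theta$, $g(x_i,\cdot)$ is almost surely continuous, $E\|g_i\|<\infty$, and $E[e_ig_i]=0$ has a unique solution $\lambda^*(\theta)$.
2. The function $\ell(\theta)=\lambda^*(\theta)'E[g_i]-\ln E[\exp(\lambda^*(\theta)'g_i)]$ has a unique maximizer $\theta^*$, which is interior to $\Theta$.
3. Each point $(\lambda^*(\theta),\theta)$ has a neighborhood in $\mathbb R^{N_g}\times\Theta$ over which $\sup e_i$ is integrable.
4. Near $\theta^*$, $g_i$ has two continuous derivatives, both bounded by $b_i=b(x_i)\ge1$. Moreover, $E[\|g_i^*\|^2+b_i^2(1+\bar e_i^2)]<\infty$, where $\bar e_i$ is the supremum of $e_i$ over some neighborhood of $(\lambda^*(\theta^*),\theta^*)$.

This follows from Assumption 3 of [12] once two requirements used in the proof there are made explicit. The envelopes must hold on joint neighborhoods of $(\lambda,\theta)$, and the moments must also be finite without the exponential factor.

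Following [12], let $\beta=(\tau,\nu',\lambda',\theta')'$, with an auxiliary vector $\nu\in\mathbb R^{N_g}$, and set

$$\phi_i(\beta)=\begin{bmatrix}e_i-\tau\\ e_ig_i\\ (\tau-e_i)g_i+e_ig_ig_i'\nu\\ e_iG_i'(\nu+\lambda g_i'\nu-\lambda)+\tau G_i'\lambda\end{bmatrix}.$$

Define $\hat\beta$ by setting $\theta=\hat\theta_{\rm ETEL}$ and solving the first three blocks of $E_n[\phi_i]=0$. Define $\beta^*$ in the same way from $\theta^*$ and $E[\phi_i]$.

THEOREM 4 (ETEL under misspecification). *Let Assumption 3 hold and let $\Gamma=E[\partial\phi_i(\beta^*)/\partial\beta']$ be nonsingular. Then, with $\Phi=E[\phi_i(\beta^*)\phi_i(\beta^*)']$,*

$$n^{1/2}(\hat\beta-\beta^*)\xrightarrow{d}N\bigl(0,\Gamma^{-1}\Phi(\Gamma')^{-1}\bigr).$$

This is Theorem 10 of [12]. Our proof follows the same standard route, with Wald's argument [13] for consistency, and we claim no novelty for it.

Theorem 1 of [12] concerns EL. It assumes that $g$ is twice continuously differentiable in $\theta$, that $\sup_\theta E\|g_i\|^2<\infty$ and $\inf_\theta\|E[g_i]\|>0$, and that $\sup_xu'g(x,\theta)=\infty$ for every $\theta$ and every unit vector $u$. It concludes that $\hat\theta_{\rm EL}$ converges at rate root $n$ to no point of $\Theta$. Part (i) below refutes this statement. Part (ii) proves the weaker claim in the abstract of [12], that root $n$ convergence can fail.

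THEOREM 5 (EL under misspecification). *Let the $x_i=(y_i,u_i)$ be i.i.d., with $u_i\sim N(-1,1)$ and $y_i\mid u_i\sim N(0,\sigma^2(u_i))$. Let $g_i=(y_i-\theta,u_i)'$ and $\Theta=[-1,1]$. The hypotheses just listed hold in both of the following cases.*

(i) *If $\sigma(u)=1\{u\le0\}$, then $\hat\theta_{\rm EL}=O_p(n^{-1/2})$.*

(ii) *If $\sigma\equiv1$, then no $\theta_0$ satisfies $\hat\theta_{\rm EL}-\theta_0=O_p(n^{-1/2})$.*

The proof in [12] infers that a matrix of the form $(G'W^{-1}G)^{-1}$ diverges because one eigenvalue of $W$ does. That inference fails when $G=(-1,0)'$, $W$ is diagonal and only $W_{22}$ diverges. The EL weights do degenerate under misspecification (see [2]), but in case (i) the heavily weighted observations contribute nothing to the estimate.

**4. Conclusion.** The higher-order agreement of ETEL and EL comes from the constraints that their weights share. These constraints reduce the difference between the estimators to a cubic in $P\bar g$, which is too small to affect the $O(n^{-1})$ bias and is asymptotically uncorrelated with the influence function.

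## APPENDIX: PROOFS

We abbreviate "with probability approaching one" to w.p.a. 1 and put $\varepsilon=n^{-1/2}$. Two standard facts about i.i.d. data are used.

- If $E[a(x_i)^2]<\infty$, then $\varepsilon\max_{i\le n}|a(x_i)|=o_p(1)$.
- Suppose $a(x_i,t)$ is almost surely continuous at each $t$ in a compact set and $E[\sup_t\|a(x_i,t)\|]<\infty$. Then $E_n[a(x_i,t)]$ converges in probability, uniformly in $t$, to the continuous function $E[a(x_i,t)]$. This is the uniform law of large numbers (ULLN; [6], Lemma 2.4).

PROOF OF LEMMA 1. By (1), $\ell_{\rm EL}=-E_n[\ln(1-\kappa'g_i)]$ and $\ell_{\rm ETEL}=\lambda'\hat g-\ln\tau$. Differentiating and using $\sum_ip_ig_i=\sum_iw_ig_i=0$ gives

$$s_{\rm EL}=\sum_ip_iG_i'\kappa,\qquad s_{\rm ETEL}=\Lambda'\hat g+\sum_i(n^{-1}-w_i)G_i'\lambda.\tag{7}$$

For any fixed vector $v$, differentiating $\sum_i\exp(\lambda'g_i)\,v'g_i=0$ gives

$$\sum_iw_i\bigl[G_i'v+(v'g_i)(\Lambda'g_i+G_i'\lambda)\bigr]=0.\tag{8}$$

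Substitute $n^{-1}=p_i-p_i\kappa'g_i$ in (7), including in $\hat g=\sum_in^{-1}g_i$. The result is

$$s_{\rm ETEL}-s_{\rm EL}=-\sum_ip_i\bigl[G_i'\kappa+(\kappa'g_i)(\Lambda'g_i+G_i'\lambda)\bigr]-\sum_i(w_i-p_i)G_i'\lambda.$$

Adding (8) with $v=\kappa$ yields (5). $\square$

PROOF OF THEOREM 2. Let $m_i=1+\sup_{\mathcal N}\|g_i\|+\sup_{\mathcal N}\|G_i\|^{1/2}$. On $\mathcal N$ we have $\|g_i\|\le m_i$ and $\|G_i\|\le m_i^2$. Also,

$$E_n[m_i^4]=O_p(1),\qquad\varepsilon\max_im_i=o_p(1).$$

Fix any $C>0$ and let $B=\{\theta:\|\theta-\theta^*\|\le C\varepsilon\}$. Except in Step 2, order symbols are uniform over $\theta\in B$ and $i\le n$. By the ULLN, $E_n[G_i]$ and the sample moments of $g_i$ up to order four converge, uniformly on $B$, to their population values at $\theta^*$. In particular,

$$\hat g=\varepsilon\bar g+G(\theta-\theta^*)+o_p(\varepsilon)=O_p(\varepsilon).\tag{9}$$

*Step* 1 (*Multipliers*). Both choices of $f$ satisfy $f(t)=t+t^2/2+O(|t|^3)$ near zero. Hence, for fixed $K$ and $\|v\|\le K\varepsilon$,

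$$E_n[f(v'g_i)]=v'\hat g+\tfrac12v'\Omega v+o_p(\varepsilon^2).$$

This convex function vanishes at $v=0$. By taking $K$ and then $n$ large, we can make it positive on the sphere $\|v\|=K\varepsilon$, for all $\theta\in B$, with probability as close to one as desired. So $\kappa$ and $\lambda$ exist w.p.a. 1 and are $O_p(\varepsilon)$. They are unique because $E_n[g_ig_i']$ is nonsingular w.p.a. 1.

At either multiplier, the first-order condition $E_n[f'(v'g_i)g_i]=0$ gives $\hat g+E_n[g_ig_i']v=O_p(\varepsilon^2)$. Its Jacobians in $v$ and $\theta$ are $\Omega+o_p(1)$ and $G+o_p(1)$. By the implicit function theorem, both multipliers are continuously differentiable, and

$$\kappa=-\Omega^{-1}\hat g+o_p(\varepsilon),\qquad\lambda-\kappa=O_p(\varepsilon^2),\qquad\frac{\partial\kappa}{\partial\theta'},\ \Lambda=-\Omega^{-1}G+o_p(1).\tag{10}$$

Expanding the exponential also gives $\tau=1+O_p(\varepsilon^2)$, so that $\ell_{\rm ETEL}=\lambda'\hat g-\ln\tau=O_p(\varepsilon^2)$.

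*Step* 2 (*Localization*). The ET weights are feasible, so $\ell_{\rm ETEL}\le\ell_{\rm EL}$ on $\Theta$. Outside the set

$$A=\{\theta\in\Theta:\ell_{\rm EL}(\theta)\ge\ell_{\rm ETEL}(\theta^*)\},$$

each criterion is therefore below its own value at $\theta^*$.

On $A$, $\ell_{\rm EL}$ is the minimum over $v$ of $-E_n[\ln(1-v'g_i)]$. Try $v=-\varepsilon\hat g/\|\hat g\|$, or $v=0$ if $\hat g=0$. Since $\varepsilon\max_i\sup_\Theta\|g_i\|=o_p(1)$ and $-\ln(1-t)\le t+t^2$ for $|t|\le1/2$, we have, w.p.a. 1 and throughout $A$,

$$\ell_{\rm ETEL}(\theta^*)\le\ell_{\rm EL}(\theta)\le-\varepsilon\|\hat g\|+\varepsilon^2E_n[\sup\nolimits_\Theta\|g_i\|^2].$$

Thus $\sup_A\|\hat g\|=O_p(\varepsilon)$. By the ULLN and the uniqueness of $\theta^*$, the set $A$ shrinks to $\theta^*$ in probability. It follows that $\hat g=\varepsilon\bar g+(G+o_p(1))(\theta-\theta^*)$ uniformly on $A$, and the rank condition gives $\sup_A\|\theta-\theta^*\|=O_p(\varepsilon)$.

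By Step 1, both criteria are differentiable on $B$, and $C$ is arbitrary. Hence both estimators exist and are zeros of their scores w.p.a. 1, and statements that are uniform on $B$ may be evaluated at them.

*Step* 3 (*Difference of the scores*). Expand (1), using $\lambda-\kappa=O_p(\varepsilon^2)$ and $\tau=1+O_p(\varepsilon^2)$:

$$\begin{aligned}np_i&=1+\kappa'g_i+(\kappa'g_i)^2+o_p(\varepsilon^2)m_i^2,\\ nw_i&=\tau^{-1}(1+\lambda'g_i)+\tfrac12(\kappa'g_i)^2+o_p(\varepsilon^2)m_i^2.\end{aligned}$$

With $z_i=(1,g_i')'$, there is therefore a vector $c$, not depending on $i$, such that

$$n(w_i-p_i)=c'z_i-\tfrac12(\kappa'g_i)^2+o_p(\varepsilon^2)m_i^2.$$

Both sets of weights are feasible, so $\sum_i(w_i-p_i)z_i=0$. This gives the normal equations

$$E_n[z_iz_i']\,c=\tfrac12E_n[z_i(\kappa'g_i)^2]+o_p(\varepsilon^2).$$

Since $E_n[z_iz_i']=\operatorname{diag}(1,\Omega)+o_p(1)$, solving for $c$ yields

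$$n(w_i-p_i)=-\tfrac12\rho(\kappa,g_i)+o_p(\varepsilon^2)m_i^2.$$

By (10), the bracket in (5) equals $-(\kappa'g_i)G'\Omega^{-1}g_i+o_p(\varepsilon)m_i^2$, because its two terms containing $G_i$ are $O_p(\varepsilon^2)m_i^3=o_p(\varepsilon)m_i^2$. Multiplying the two factors and averaging, with $E_n[m_i^4]=O_p(1)$, we obtain

$$s_{\rm ETEL}-s_{\rm EL}=G'\Omega^{-1}T(\kappa)+o_p(\varepsilon^3).\tag{11}$$

*Step* 4 (*Linearization*). By (7), $s_{\rm EL}=\tilde G'\kappa$, where $\tilde G=\sum_ip_iG_i=G+o_p(1)$. By (1) and (10), $np_i=1+o_p(1)$ and $\partial(np_i)/\partial\theta=O_p(1)m_i$. So $\tilde G$ is Lipschitz on $B$ with constant $O_p(1)E_n[b(x_i)+m_i^3]=O_p(1)$. For $\theta_1,\theta_2\in B$, (10) and $\kappa=o_p(1)$ now give

$$\begin{aligned}s_{\rm EL}(\theta_1)-s_{\rm EL}(\theta_2)&=\tilde G(\theta_1)'[\kappa(\theta_1)-\kappa(\theta_2)]+[\tilde G(\theta_1)-\tilde G(\theta_2)]'\kappa(\theta_2)\\&=-\Sigma^{-1}(\theta_1-\theta_2)+o_p(1)\|\theta_1-\theta_2\|.\end{aligned}\tag{12}$$

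First take $(\theta_1,\theta_2)=(\hat\theta_{\rm EL},\theta^*)$. Since $s_{\rm EL}(\theta^*)=-\varepsilon G'\Omega^{-1}\bar g+o_p(\varepsilon)$, we get $\hat\theta_{\rm EL}-\theta^*=-\varepsilon H\bar g+o_p(\varepsilon)$.

Next take $(\theta_1,\theta_2)=(\hat\theta_{\rm ETEL},\hat\theta_{\rm EL})$. The left side of (12) is then the negative of (11) evaluated at $\hat\theta_{\rm ETEL}$. Therefore

$$\hat\theta_{\rm ETEL}-\hat\theta_{\rm EL}=HT(\kappa(\hat\theta_{\rm ETEL}))+o_p(\varepsilon^3)=O_p(\varepsilon^3).$$

In particular, the two estimators have the same first-order term. By (9) and (10), $\kappa(\hat\theta_{\rm ETEL})=-\varepsilon P\bar g+o_p(\varepsilon)$. As $T$ is a homogeneous cubic, (6) follows. $\square$

PROOF OF THEOREM 3. We first check that the terms of an expansion are unique. By stacking, two expansions can be written with the same $V_n$, and we may include $\bar g$ in it. The Gaussian limit of $V_n$ has as its support the range of $\operatorname{Var}[h(x_i)]$, and $V_n$ lies in this subspace almost surely. A fixed polynomial in $V_n$ that is $o_p(1)$ must vanish on the subspace, so it is almost surely zero. Apply this successively to the differences of the first, second and third terms.

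The same observation and Theorem 2 give $\bar\psi=-H\bar g$. Adding (6) to the expansion of EL produces an expansion of ETEL with the same $\bar\psi$ and $\bar q$, and with

$$\bar r_{\rm ETEL}-\bar r_{\rm EL}=-HT(P\bar g).$$

Each entry of $\operatorname{Cov}[HT(P\bar g),H\bar g]$ is a fixed linear combination of terms $E[\bar a\bar b\bar c\bar d]$. Here $a,b,c$ are components of $Pg_i^*$, $d$ is a component of $Hg_i^*$, and a bar denotes $n^{-1/2}\sum_i$. The observations are independent and these variables are centered, so

$$E[\bar a\bar b\bar c\bar d]=(1-n^{-1})\bigl(E[ab]E[cd]+E[ac]E[bd]+E[bc]E[ad]\bigr)+n^{-1}E[abcd].$$

By (2), $E[ad]=E[bd]=E[cd]=0$, which leaves only the $O(n^{-1})$ term. Hence (3) has the same limit for both estimators. Their biases agree because $\bar q$ is common to both. $\square$

PROOF OF THEOREM 4. *Consistency.* Let $M(\lambda,\theta)=E[e_i]$. Fix $\theta_0\in\Theta$ and a small closed ball $U$ centered at $\lambda_0=\lambda^*(\theta_0)$. By convexity and the uniqueness of $\lambda_0$, $M(\cdot,\theta_0)$ is strictly larger on the boundary of $U$ than at its center. By the ULLN, the same holds w.p.a. 1 for $E_n[e_i]$ at all $\theta$ in any sufficiently small compact neighborhood $V$ of $\theta_0$. Convexity then forces $\lambda(\theta)\in U$ for all $\theta\in V$. Consequently,

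$$\sup_V\ell_{\rm ETEL}\le E\Bigl[\sup_{U\times V}\lambda'g_i\Bigr]-\ln\inf_{U\times V}M+o_p(1).$$

The expectation is finite, since its integrand lies between $\lambda_0'g(x_i,\theta_0)$ and $\sup_{U\times V}e_i$. By dominated convergence, the nonrandom part of the bound tends to $\ell(\theta_0)$ as $U$ and $V$ shrink.

The complement in $\Theta$ of any open ball around $\theta^*$ is thus covered by finitely many sets $V$ for which that part is below $\ell(\theta^*)$. Taking $\theta_0=\theta^*$ shows that $\lambda(\theta^*)\xrightarrow{p}\lambda^*(\theta^*)$, and hence that $\ell_{\rm ETEL}(\theta^*)\xrightarrow{p}\ell(\theta^*)$. It follows that $\hat\theta_{\rm ETEL}\xrightarrow{p}\theta^*$, and then that $\hat\lambda\xrightarrow{p}\lambda^*(\theta^*)$.

*Normality.* For any $k$ and $\delta>0$, $\|y\|^k$ is bounded by a constant times $\max_{\|v\|\le\delta}e^{v'y}$. On a small neighborhood of $\beta^*$, we therefore have $e_i\|g_i\|^k\le C_k\bar e_i$, and so

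$$\|\phi_i\|\le C\bigl(\|g_i^*\|+b_i(1+\bar e_i)\bigr),\qquad\|\partial\phi_i/\partial\beta'\|\le C\bigl(\|g_i^*\|+b_i^2(1+\bar e_i)\bigr).$$

The first envelope is square integrable and the second is integrable. At $\beta^*$, the matrix $E[e_ig_ig_i']$ is nonsingular, for otherwise $\lambda^*(\theta^*)$ would not be unique. So w.p.a. 1, $\lambda(\theta)$ is differentiable near $\theta^*$ and the maximum of $\ell_{\rm ETEL}$ is attained there. The ULLN then gives $\hat\beta\xrightarrow{p}\beta^*$.

The first three blocks of $E_n[\phi_i(\hat\beta)]=0$ give $\hat g=-\sum_iw_ig_ig_i'\hat\nu$. Add (8), with $v=\hat\nu$, to the formula for $s_{\rm ETEL}$ in (7). The terms in $\Lambda$ cancel, which shows that the fourth block equals $\hat\tau s_{\rm ETEL}(\hat\theta_{\rm ETEL})=0$. Thus $E_n[\phi_i(\hat\beta)]=0$ w.p.a. 1, and the ULLN gives $E[\phi_i(\beta^*)]=0$. Finally,

$$0=E_n[\phi_i(\beta^*)]+(\Gamma+o_p(1))(\hat\beta-\beta^*),$$

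and the central limit theorem completes the proof. $\square$

PROOF OF THEOREM 5. In both cases $g$ is linear in $\theta$, its second moments are bounded, and $\|E[g_i]\|\ge1$. The support of $x_i$ contains both coordinate axes, so $g$ is unbounded in every direction.

Let $p_i=n^{-1}(1-\kappa u_i)^{-1}$ be the EL weights for the single moment constraint $\sum_ip_iu_i=0$. They exist w.p.a. 1 and depend only on the $u_i$. Put $t=\sum_ip_iy_i$. Weights that are feasible at any $\theta$ satisfy this single constraint, so strict concavity gives $\hat\theta_{\rm EL}=t$ whenever $|t|\le1$. Given the $u_i$,

$$t\sim N(0,S^2),\qquad S^2=\sum_ip_i^2\sigma^2(u_i)\le1.$$

The identity $n^{-1}=p_i-\kappa p_iu_i$ gives

$$\kappa\sum_ip_iu_i^2=-E_n[u_i]\xrightarrow{p}1.\tag{13}$$

In particular, $\kappa>0$ w.p.a. 1.

(i) If $u_i\le0$, then $p_i\le n^{-1}$. Hence $S^2\le n^{-1}$ and $t=O_p(n^{-1/2})$, so that $\hat\theta_{\rm EL}=t$ w.p.a. 1.

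(ii) Positivity of the weights gives $\kappa<1/\max_iu_i\xrightarrow{p}0$, so $\sum_ip_iu_i^2\xrightarrow{p}\infty$ by (13). As in [12], the Cauchy–Schwarz inequality gives

$$\Bigl(\sum_ip_iu_i^2\Bigr)^2\le nS^2\,E_n[u_i^4],$$

and hence $nS^2\xrightarrow{p}\infty$. The conditional density of $t$ is at most $1/S$, so $\Pr(|t-\theta_0|\le Cn^{-1/2})\to0$ for all $\theta_0$ and $C$. Also, $S\le1$ implies that $|t|\le1$ has conditional probability above $1/2$. Therefore $\liminf_n\Pr(|\hat\theta_{\rm EL}-\theta_0|>Cn^{-1/2})\ge1/2$ for every $C$. $\square$
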